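\documentclass[a4paper,12pt]{article}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,cite,hyperref}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vv}{\varphi}
\newcommand{\lo}{l_{\mathrm{odd}}}
\newcommand{\lev}{l_{\mathrm{ev}}}
\newcommand{\dd}{\mathbf d}
\newcommand{\cc}{\mathbf c}
\newcommand{\fS}{\mathfrak S}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
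\newtheorem{remark}[thm]{Remark}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\Large\bf Uniform stability in the whole Sobolev scale\\[0.2cm] for Sturm-Liouville problems with\\[0.2cm] eigenparameter-dependent boundary conditions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} We study the Sturm-Liouville problem with a potential $\sigma'$, $\sigma \in W_2^\al$, and with rational Herglotz-Nevanlinna functions of indices $M$ and $N$ in the boundary conditions. Its direct and inverse spectral problems were known to be uniformly stable for $0<\al<\frac12$ and even $M+N$. We prove this for every $\al\ge0$ and all $M,N\ge-1$. Once the constraints corresponding to $\al=0$ are fixed, the Lipschitz constants grow at most linearly in the norm of order $\al$. We also characterize the spectral data for every $\al\ge0$. At half-integer $\al$, they cannot be described by a finite asymptotic expansion with a remainder in the usual weighted $l_2$ space.

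\section{Introduction} \label{sec:intr}

Let $\mathcal L(\sigma,f,F)$ denote the boundary value problem
\begin{gather} \label{eqv}
-(y^{[1]})'-\sigma(x)y^{[1]}-\sigma^2(x)y=\la y,\quad x\in(0,\pi),\\ \label{bc}
y^{[1]}(0)=-f(\la)y(0),\qquad y^{[1]}(\pi)=F(\la)y(\pi).
\end{gather}
Here $\sigma\in L_2[0,\pi]$ is real, and both $y$ and $y^{[1]}:=y'-\sigma y$ are absolutely continuous. The coefficients $f$ and $F$ are rational Herglotz-Nevanlinna functions of indices $M,N\ge-1$, where the index $-1$ stands for the Dirichlet condition. Equation \eqref{eqv} is the standard regularization of $-y''+qy=\la y$ with $q=\sigma'$.

The inverse problem is to recover $(\sigma,f,F)$ from the eigenvalues and norming constants. Boundary conditions of this type were studied by Binding, Browne and Watson \cite{BBW02}. For $\sigma\in L_2$, Guliyev \cite{Gul19} proved uniqueness and characterized the spectral data. We are interested in uniform stability, that is, in Lipschitz estimates with one constant on a large explicit set of problems or of spectral data.

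For the Dirichlet conditions and $\sigma\in W_2^\al$, such estimates are due to Savchuk and Shkalikov \cite{SS10}, who considered both directions for $\al>0$, and to Hryniv \cite{Hryn11}, who considered the inverse problem for $0\le\al\le1$. Bondarenko \cite{Bond25} carried the result of \cite{SS10} over to \eqref{eqv}--\eqref{bc} by showing that Guliyev's Darboux transforms are Lipschitz continuous. Her theorems have three restrictions. The sum $M+N$ is even, because the transforms preserve its parity. The exponent $\al$ is positive, because the proof uses the compact embedding $W_2^\al\subset L_2$. Finally, $\al<\frac12$, because for larger $\al$ the asymptotics acquire further terms; this case is mentioned in \cite{Bond25} but is not worked out. Later, Bondarenko and Chitorkin \cite{BC25} treated the inverse problem for complex $\sigma\in L_2$ with polynomials in one boundary condition, assuming a bound on the inverse of the operator in the main equation. Uniform stability has also been studied for graphs and for higher-order operators \cite{CB26, Bond26}.

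In this paper, we remove all three restrictions, as well as the normalization $\la_1\ge1$ used in \cite{Bond25}. The estimates also take a stronger form. Apart from one linear factor, their constants depend only on the constraints for $\al=0$. The half-integer exponents need special spaces of spectral data. For instance, there are $\sigma\in W_2^{1/2}$ whose eigenvalues differ from the unperturbed ones by an unbounded sequence (Corollary~\ref{cor:half}).

We keep the strategy of \cite{Gul19, Bond25}, which is to lower the indices by Darboux transforms. Compactness in $L_2$ is replaced by the monotonicity of a solution of the Riccati equation. For the base of the reduction we do not use \cite{SS10}. Instead, we treat both parities at once by means of a Dirac system. Its potential and its spectral data are connected by linear operators whose coefficients may have up to one derivative less than their arguments, so linear interpolation reaches every $\al$. Uniform stability of the inverse Dirac problem in $L_2$ was proved by Hryniv \cite{Hryn11-dir}.

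Section~\ref{sec:prelim} introduces the spaces and the rational functions, and Section~\ref{sec:main} states the results. Section~\ref{sec:aux} contains estimates for products and for nonharmonic Fourier coefficients. The Dirac system is studied in Section~\ref{sec:dirac} and the transforms in Section~\ref{sec:trans}. The proofs are completed in Section~\ref{sec:proofs}.

\section{Preliminaries} \label{sec:prelim}

\subsection{Spaces $W_2^\al$, $\lo^\al$ and $\lev^\al$}

For $\al\ge0$, let $W_2^\al$ be the real Sobolev space on $[0,\pi]$ with the norm $\|\cdot\|_\al$. Thus $W_2^{m-1+\theta}=(W_2^{m-1},W_2^m)_{\theta,2}$ for integer $m\ge1$ and $0<\theta<1$ (see \cite{LM72}). The subspace of functions with zero mean is denoted by $\mathring W_2^\al$. For $w\in\mathbb R$, let $l_2^w$ be the space of sequences with the finite norm $(\sum_{n\ge1}n^{2w}|a_n|^2)^{1/2}$. Given integers $M,N\ge-1$, put
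$$
s_n:=n-1-\frac{M+N}{2},\qquad t_n:=\max\{s_n,1\},\qquad n\ge1.
$$
Define an operator $\mathcal H$ on sequences by
$$
(\mathcal Hb)_1:=b_1,\qquad (\mathcal Hb)_n:=b_n-\frac{b_1+\dots+b_{n-1}}{n-1},\quad n\ge2.
$$

The space $\lo^\al$ (respectively, $\lev^\al$) consists of the real sequences
$$
a_n=\sum_jc_jt_n^{-j}+\rho_n\qquad\text{with}\qquad \|a\|_\al:=\sum_j|c_j|+[\rho]_\al<\infty,
$$
where $j$ runs over the odd (respectively, even) integers such that $1\le j<\al+\frac12$. Here $[\rho]_\al:=\|\rho\|_{l_2^\al}$, with one exception: if $p=\al+\frac12$ is an odd (respectively, even) integer, then
\begin{equation} \label{crit}
[\rho]_\al:=\|\mathcal H\{t_n^p\rho_n\}\|_{l_2^{-1/2}}.
\end{equation}
Condition \eqref{crit} allows the coefficient of $t_n^{-p}$ to vary slowly with $n$. For $\al<\frac12$, both spaces equal $l_2^\al$. The exceptional case is a discrete counterpart of the difference between $H^{1/2}$ and $H^{1/2}_{00}$ in \cite{LM72}; see also \cite{IK01} on critical exponents in the interpolation of subspaces.

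\begin{lem} \label{lem:int}
Let $l^\al$ stand for either $\lo^\al$ or $\lev^\al$. Then $l^{m-1+\theta}=(l^{m-1},l^m)_{\theta,2}$, with equivalent norms, for integer $m\ge1$ and $0<\theta<1$.
\end{lem}

\begin{proof}
Split off the common finite-dimensional summand spanned by the powers $t_n^{-j}$, $j\le m-1$. If $m$ does not have the parity of the space, there remains the couple $(l_2^{m-1},l_2^m)$, and the claim is standard. Otherwise, multiplication by $t_n^m$ turns the remaining couple into $(l_2^{-1},\,l_2\dotplus\mathbb R\mathbf 1)$, where $\mathbf 1=(1,1,\dots)$. The relation $d=\mathcal Hb$ is equivalent to
\begin{equation} \label{Hinv}
b_n=d_n+\sum_{k<n}\frac{d_k}{k}.
\end{equation}
By Hardy's inequalities, $\mathcal H$ is bounded in $l_2^w$ for $w<\frac12$, the operator $d\mapsto\{\sum_{k<n}d_k/k\}$ is bounded for $w<-\frac12$, and $d\mapsto\{\sum_{k\ge n}d_k/k\}$ is bounded for $w>-\frac12$. Also, $\mathcal H\mathbf 1=(1,0,0,\dots)$. Hence $\mathcal H$ is an isomorphism of $l_2^w$ for $w<-\frac12$, and an isomorphism of $l_2^w\dotplus\mathbb R\mathbf 1$ onto $l_2^w$ for $|w|<\frac12$. Taking $w=-1$ and $w=0$, we see that the interpolation space is $\mathcal H^{-1}l_2^{\theta-1}$. This agrees with the definition in each of the cases $\theta<\frac12$, $\theta=\frac12$ and $\theta>\frac12$.
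\end{proof}

Put $Z^\al:=\lev^\al+i\,\lo^\al$. For integer $m$, the elements of $Z^m$ are the sequences
\begin{equation} \label{Zm}
z_n=\sum_{j=1}^mc_j(it_n)^{-j}+\rho_n
\end{equation}
with real $c_j$ and complex $\rho\in l_2^m$. Let $\mathbb S:=\mathbb Z+\nu$, where $\nu\in\{0,\frac12\}$ is such that $s_n\in\mathbb S$. We also regard the elements of $Z^\al$ as sequences $\{z_s\}_{s\in\mathbb S}$ with $z_{-s}=\overline{z_s}$, the index $n$ corresponding to $s=s_n$. The two versions differ by finitely many real coordinates. This affects none of our estimates, so we use the same notation for both.

\begin{lem} \label{lem:S0}
The operator $(S_0g)_s:=\int_0^\pi g(\xi)e^{-2is\xi}\,d\xi$, $s\in\mathbb S$, is an isomorphism of $W_2^\al$ onto $Z^\al$ for every $\al\ge0$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:int}, it suffices to take an integer $\al=m$. For $s\ne0$,
$$
(S_0g)_s=\sum_{j=1}^m\frac{g^{(j-1)}(0)-(-1)^{2\nu}g^{(j-1)}(\pi)}{(2is)^j}+\frac{(S_0g^{(m)})_s}{(2is)^m}.
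$$
So $S_0$ is bounded and injective. Given $z\in Z^m$, choose a real polynomial $g$ with suitable boundary values so that $z-S_0g\in l_2^m$. This difference is the image of a real function in $W_2^m$.
\end{proof}

\subsection{Rational Herglotz-Nevanlinna functions}

We follow the notation of \cite{Gul19, Bond25}. For $M\ge0$, the class $\mathcal R_M$ consists of the functions
$$
f(\la)=h_0\la+h+\sum_{j=1}^d\frac{\de_j}{h_j-\la},\qquad h\in\mathbb R,\quad \de_j>0,\quad h_1<\dots<h_d,
$$
where $h_0=0$ if $M=2d$, and $h_0>0$ if $M=2d+1$. Write $f=f_\up/f_\dn$, where $f_\dn=\prod_j(h_j-\la)$ for even $M$ and $f_\dn=h_0^{-1}\prod_j(h_j-\la)$ for odd $M$. The class $\mathcal R_{-1}$ has the single element $f=\infty$, with $f_\up=-1$ and $f_\dn=0$. Let $\mathring\pi(f)$ be the smallest pole $h_1$ if $M\ge2$, and $+\infty$ otherwise.

We identify $f$ with the vector $\cc(f)$ of the coefficients of $f_\up$ and $f_\dn$. Let $\mathcal R_{M,Q,\de}$ be the subset of $\mathcal R_M$ given by
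$$
|h|\le Q,\quad |h_j|\le Q,\quad \de\le\de_j\le Q\ \ (1\le j\le d),\quad h_{j+1}-h_j\ge\de\ \ (1\le j<d),
$$
and by $\de\le h_0\le Q$ if $M$ is odd. Put $\mathcal R_{-1,Q,\de}:=\mathcal R_{-1}$. The vector $\cc(f)$ and the parameters of $f$ depend continuously on each other. Hence the sets $\mathcal R_{M,Q,\de}$ are compact, and every compact subset of $\mathcal R_M$ lies in one of them.

Denote by $\mathcal E_M^0$ (respectively, $\mathcal E_M^-$) the set of pairs $(\La,f)\in\mathbb R\times\mathcal R_M$ such that $\La<\mathring\pi(f)$ and $f_\up(\La)=0$ (respectively, $f_\up(\La)<0$). The next statement is a special case of \cite[Lemma~3.1]{Gul19}.

\begin{prop} \label{prop:Theta}
For $M\ge0$, the formula $\widehat f(\la)=(\La-\la)/f(\la)$ defines a bijection $(\La,f)\mapsto(\La,\widehat f)$ of $\mathcal E_M^0$ onto $\mathcal E_{M-1}^-$, and
$$
\widehat f_\up=-f_\dn,\qquad f_\up=(\la-\La)\widehat f_\dn.
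$$
\end{prop}

In terms of $\La$ and the coefficients, this bijection and its inverse are polynomial maps.

\section{Main results} \label{sec:main}

Put $\mathcal P^\al:=\mathring W_2^\al\times\mathcal R_M\times\mathcal R_N$. For $P=(\sigma,f,F)\in\mathcal P^0$, let $\vv$ and $\psi$ be the solutions of \eqref{eqv} with
$$
\vv(0,\la)=f_\dn(\la),\quad \vv^{[1]}(0,\la)=-f_\up(\la),\quad \psi(\pi,\la)=F_\dn(\la),\quad \psi^{[1]}(\pi,\la)=F_\up(\la).
$$
The eigenvalues $\la_1<\la_2<\dots$ are the zeros of the Wronskian $\chi(\la):=\vv\psi^{[1]}-\vv^{[1]}\psi$. The norming constants are
\begin{equation} \label{defga}
\ga_n:=\int_0^\pi\vv^2(x,\la_n)\,dx+f'(\la_n)\vv^2(0,\la_n)+F'(\la_n)\vv^2(\pi,\la_n).
\end{equation}
If $\psi(\cdot,\la_n)=\varkappa_n\vv(\cdot,\la_n)$, the last two terms are understood as the values of $f_\up'f_\dn-f_\up f_\dn'$ and $\varkappa_n^{-2}(F_\up'F_\dn-F_\up F_\dn')$ at $\la_n$. Denote the spectral data by $\fS=\mathscr S(P):=\{\la_n,\ga_n\}_{n\ge1}$, and define the sequences $\kappa$ and $\be$ by
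\begin{equation} \label{asympt}
\la_n=s_n^2+2t_n\kappa_n,\qquad \ga_n=\frac\pi2\,t_n^{2M}(1+\be_n).
\end{equation}
We rely on the following results of Guliyev.

\begin{prop}[\cite{Gul19}] \label{prop:Gul}
(i) The zeros of $\chi$ are real and simple, and $\chi'(\la_n)=\varkappa_n\ga_n$.

(ii) One has $\la_1<\min\{\mathring\pi(f),\mathring\pi(F)\}$. If $\la<\la_1$, then $\chi(\la)<0$, $\vv(\cdot,\la)>0$ on $(0,\pi]$, and $\psi(\cdot,\la)>0$ on $[0,\pi)$. If $M,N\ge0$, then $\vv(\cdot,\la_1)>0$ on $[0,\pi]$.

(iii) The map $\mathscr S$ is a bijection of $\mathcal P^0$ onto the set of real sequences \eqref{asympt} with $\la_n<\la_{n+1}$, $\ga_n>0$ and $\kappa,\be\in l_2$.
\end{prop}

In the rest of this section, $\al\ge0$ and $M,N\ge-1$ are arbitrary. The dependence of constants on these three numbers is not displayed.

\begin{thm}[Characterization] \label{thm:nsc}
Real numbers \eqref{asympt} are the spectral data of some $P\in\mathcal P^\al$ if and only if $\la_n<\la_{n+1}$ and $\ga_n>0$ for all $n$, $\kappa\in\lo^\al$, and $\be\in\lev^\al$.
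\end{thm}

Put $\|\fS\|_\al:=\|\kappa\|_\al+\|\be\|_\al$. For two problems $P_i$ with the data $\fS_i=\mathscr S(P_i)$, define
\begin{align*}
\dd_\al(P_1,P_2)&:=\|\sigma_1-\sigma_2\|_\al+|\cc(f_1)-\cc(f_2)|+|\cc(F_1)-\cc(F_2)|,\\
\varrho_\al(\fS_1,\fS_2)&:=\|\{\kappa_{n,1}-\kappa_{n,2}\}\|_\al+\|\{\be_{n,1}-\be_{n,2}\}\|_\al.
\end{align*}
For positive $Q,\de,R,\eps$, introduce the sets
\begin{align*}
\mathcal P^\al_{Q,\de}&:=\{P\in\mathcal P^\al\colon\|\sigma\|_\al\le Q,\ f\in\mathcal R_{M,Q,\de},\ F\in\mathcal R_{N,Q,\de}\},\\
\mathcal B^\al_{R,\eps}&:=\{\fS\colon\|\fS\|_\al\le R,\ \la_{n+1}-\la_n\ge\eps n,\ 1+\be_n\ge\eps\ \text{for all } n\ge1\}.
\end{align*}

\begin{thm}[Direct problem] \label{thm:dir}
The map $\mathscr S$ takes $\mathcal P^0_{Q,\de}$ into $\mathcal B^0_{R,\eps}$ for some positive $R$ and $\eps$ depending on $Q$ and $\de$. If $P_1,P_2\in\mathcal P^0_{Q,\de}$ and $\|\sigma_i\|_\al\le K$, where $K\ge1$, then $\|\fS_i\|_\al\le C(Q,\de)K$ and
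$$
\varrho_\al(\fS_1,\fS_2)\le C(Q,\de)\bigl(\dd_\al(P_1,P_2)+K\,\dd_0(P_1,P_2)\bigr).
$$
\end{thm}

\begin{thm}[Inverse problem] \label{thm:inv}
The map $\mathscr S^{-1}$ takes $\mathcal B^0_{R,\eps}$ into $\mathcal P^0_{Q,\de}$ for some positive $Q$ and $\de$ depending on $R$ and $\eps$. If $\fS_1,\fS_2\in\mathcal B^0_{R,\eps}$ and $\|\fS_i\|_\al\le K$, where $K\ge1$, then $\|\sigma_i\|_\al\le C(R,\eps)K$ and
$$
\dd_\al(P_1,P_2)\le C(R,\eps)\bigl(\varrho_\al(\fS_1,\fS_2)+K\varrho_0(\fS_1,\fS_2)\bigr).
$$
\end{thm}

Since the norms of order $\al$ dominate those of order $0$, the two theorems give the following statement.

\begin{cor} \label{cor:uni}
Every set $\mathcal P^\al_{Q,\de}$ is mapped by $\mathscr S$ into some $\mathcal B^\al_{R,\eps}$, and every set $\mathcal B^\al_{R,\eps}$ is mapped by $\mathscr S^{-1}$ into some $\mathcal P^\al_{Q,\de}$. On each of these sets,
$$
C^{-1}\dd_\al(P_1,P_2)\le\varrho_\al(\fS_1,\fS_2)\le C\,\dd_\al(P_1,P_2).
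$$
\end{cor}

In \cite{Bond25}, the remainders are $\sqrt{\la_n}-s_n$ and $\frac2\pi n^{-2M}\ga_n-1$. On the sets considered there, their differences are termwise comparable with the differences of our $\kappa_n$ and $\be_n$, and the constraints are equivalent to ours together with $\la_1\ge1$. So the main theorems of \cite{Bond25} are the case $0<\al<\frac12$, $M+N$ even, $\la_1\ge1$ of Corollary~\ref{cor:uni}.

\begin{remark}
By Corollary~\ref{cor:uni}, a set of data has its preimage in some $\mathcal P^\al_{Q,\de}$ exactly when it lies in some $\mathcal B^\al_{R,\eps}$. The constraint $\de$ cannot be omitted. Indeed, take $\sigma=0$, $F=\infty$ and $f=\de_1/(\frac14-\la)$. The eigenvalues $\la=k^2$ satisfy $(\frac14-k^2)\cos\pi k=\de_1k^{-1}\sin\pi k$. As $\de_1\to0$, two of them behave like $\frac14\pm\sqrt{2\de_1/\pi}$, which is not Lipschitz in $\cc(f)$. We do not claim that the factor $K$ in the difference estimates is optimal.
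\end{remark}

\begin{cor} \label{cor:half}
If $\al+\frac12$ is an integer, then the pairs $(\kappa,\be)$ arising from $P\in\mathcal P^\al$ do not lie in any finite-dimensional extension of $l_2^\al\times l_2^\al$. For every $\zeta\in(0,\frac12)$, there is $P\in\mathcal P^{1/2}$ with $\la_n-s_n^2\sim(\ln n)^\zeta$.
\end{cor}

In particular, with the usual meaning of $W_2^{1/2}$, the finite-dimensional extensions of $l_2^{1/2}$ used in \cite{SS10, Hryn11} have to be enlarged as in \eqref{crit}.

Our last result concerns finitely many data. It gives an arbitrarily high power rate for smooth potentials, whereas the exponents in \cite{Bond25} are less than $\frac12$.

\begin{thm} \label{thm:fin}
Let $0\le\al_1<\al_2$, $P_1,P_2\in\mathcal P^{\al_2}_{Q,\de}$ and $p\in\mathbb N$. Suppose that
$$
\sum_{n\le p}\bigl(|\kappa_{n,1}-\kappa_{n,2}|^2+|\be_{n,1}-\be_{n,2}|^2\bigr)\le\Delta^2,\qquad \Delta\ge0.
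$$
Then $\dd_{\al_1}(P_1,P_2)\le C(Q,\de,\al_1,\al_2)\,(\Delta p^{\al_1}+p^{\al_1-\al_2})$.
\end{thm}

\section{Auxiliary lemmas} \label{sec:aux}

From now on, $m:=\max\{1,\lceil\al\rceil\}$, so that $m-1\le\al\le m$. To keep track of the factor $K$, we fix a number $T\ge1$ and equip all the spaces of functions and sequences with the norms
$$
\|a\|_{\al,T}:=\|a\|_0+T^{-\al}\|a\|_\al.
$$
The positive constants $C$ and $c$, and those implied by the sign $\asymp$, never depend on $T$. The value $T=1$ suffices for Corollary~\ref{cor:uni}.

There is a self-adjoint operator $H\ge I$ in $L_2$ such that $\|a\|_\mu\asymp\|H^\mu a\|_0$ for $0\le\mu\le m$ (see \cite[Chapter~1]{LM72}). Then $\|a\|_{\mu,T}\asymp\|(I+H/T)^\mu a\|_0$. Hence the interpolation theorem for linear operators and the inequality
\begin{equation} \label{intineq}
\|a\|_{\mu,T}\le C\|a\|_0^{1-\mu/\al}\|a\|_{\al,T}^{\mu/\al},\qquad 0\le\mu<\al,
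\end{equation}
hold uniformly in $T$. By Lemma~\ref{lem:S0}, the same is true for sequences. For functions and integer $j\ge1$, we also have
\begin{equation} \label{der}
\|a\|_{j,T}\asymp\|a\|_0+T^{-1}\|a'\|_{j-1,T}.
\end{equation}

We consider families of objects depending on a parameter in a metric space. A family is called \emph{controlled} in a normed space if it is a bounded Lipschitz function of the parameter. In every assertion below, the constants in the conclusion depend only on the constants in the hypothesis. Bounded multilinear operations preserve controlled families. So does inversion of operators, provided that the inverses are uniformly bounded.

\begin{lem} \label{lem:prod}
For sequences $z\in Z^{m-1}$, $w\in Z^\al$, functions $a$, $b$, and integer $j\ge1$,
\begin{gather} \label{prodZ}
\|zw\|_{\al,T}\le C\|z\|_{m-1,T}\|w\|_{\al,T},\\ \label{prodW}
\Bigl\|\int_0^xab\Bigr\|_{\al,T}\le C\|a\|_{m-1,T}\|b\|_{\al,T},\qquad \|ab\|_{j,T}\le CT\|a\|_{j,T}\|b\|_{j,T}.
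\end{gather}
\end{lem}

\begin{proof}
Write $w\in Z^m$ in the form \eqref{Zm}. Then $|c_l|\le C\|w\|_l$, multiplication by $(it_n)^{-l}$ maps $Z^{m-l}$ into $Z^m$, and $\sup_n|z_n|\le\|z\|_0$. Hence
$$
\|zw\|_m\le C\sum_{l=1}^m\|z\|_{m-l}\|w\|_l.
$$
The Leibniz rule and the embedding $W_2^1\subset C[0,\pi]$ give the same bound for $\|\int_0^xab\|_m$, and also
$$
\|ab\|_j\le C\sum_{l=1}^j\|a\|_{j+1-l}\|b\|_l,\qquad \|ab\|_0\le C\|a\|_1\|b\|_0.
$$
The first two estimates of the lemma are obvious for the exponent $0$. After division by the appropriate power of $T$, the bounds above prove them for the exponent $m$, and prove the third estimate. Interpolation in $w$ and $b$ completes the proof.
\end{proof}

\begin{lem} \label{lem:comp}
Let $\Phi$ be a smooth function on a compact interval $I\ni0$. If $a$ is controlled in $\lev^\al$ and all $a_n\in I$, then $\{\Phi(a_n)-\Phi(0)\}$ is controlled in $\lev^\al$.
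\end{lem}

\begin{proof}
We show that $a\mapsto\Phi(a)-\Phi(0)$ is Lipschitz on the convex set $\{a\colon\|a\|_{\al,T}\le C,\ a_n\in I\}$. This is clear for $\al=0$. Let $\al>0$, and assume the claim for the exponent $m-1$ and all $\Phi$. We have
$$
\Phi(a)-\Phi(b)=(a-b)\int_0^1\Phi'(b+\xi(a-b))\,d\xi.
$$
The integral differs from $\Phi'(0)$ by a sequence bounded in $\lev^{m-1}$, so \eqref{prodZ} applies.
\end{proof}

In particular, let $\eta$ be controlled in $\lo^\al$. Then $\cos\pi\eta-1$ is controlled in $\lev^\al$ and $\sin\pi\eta$ is controlled in $\lo^\al$. If all $|\eta_n|\le\frac12$, then $\arcsin\eta$ is controlled in $\lo^\al$ too. Indeed, these sequences have the form $\Phi(\eta^2)$ or $\eta\Phi(\eta^2)$.

For $A\ge1$, let $\Pi_A$ be the operator that replaces the entries with $|s|>AT$ by zeros. Put $\mu=\min\{\al,\frac14\}$. With $C$ independent of $A$,
\begin{equation} \label{cut}
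\|\Pi_Az\|_{\al,AT}\le C\|z\|_0,\qquad \|z-\Pi_Az\|_0\le CA^{-\mu}\|z\|_{\al,T}.
\end{equation}
The first estimate follows from the integer case by \eqref{intineq}, and the second one from $Z^\mu=l_2^\mu$. Note also that $\|z\|_{\al,AT}\le\|z\|_{\al,T}\le A^\al\|z\|_{\al,AT}$.

Put $\om(\xi):=\pi-2\xi$ and $\widetilde g(k):=\int_0^\pi g(\xi)e^{ik\om(\xi)}d\xi$. For a bounded real odd sequence $\{\eta_s\}_{s\in\mathbb S}$, set $k_s:=s+\eta_s$ and
\begin{equation} \label{defS}
(S_\eta g)_s:=e^{-i\pi s}\,\widetilde g(k_s)=\sum_{j=0}^\infty\frac{(i\eta_s)^j}{j!}\bigl(S_0(\om^jg)\bigr)_s.
\end{equation}
The norm of $S_\eta\colon L_2\to l_2$ is bounded in terms of $\sup|\eta_s|$. Expansions of this kind were used in \cite{HM06}. For $\al=0$, part (ii) of the next lemma is a uniform Riesz basis estimate of the type proved by Hryniv \cite{Hryn10}. We derive it by the classical method of sine-type functions \cite{Lev96}.

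\begin{lem} \label{lem:samp}
(i) If $\eta$ is controlled in $\lo^{m-1}$, then $S_\eta\colon W_2^\al\to Z^\al$ is controlled in the operator norm.

(ii) Let $\eta$ be controlled in $\lo^\al$, and let $k_{s+1}-k_s\ge c$. Then $S_\eta$ is invertible and $S_\eta^{-1}\colon Z^\al\to W_2^\al$ is controlled. Moreover,
$$
B_\eta(z):=\sin\pi(z-\nu)\prod_{s\in\mathbb S}\frac{z-k_s}{z-s}
$$
is an entire function of exponential type $\pi$, and
\begin{equation} \label{sine}
|B_\eta(x)|\ge c\,\dist(x,\{k_s\}),\qquad x\in\mathbb R.
\end{equation}
\end{lem}

\begin{proof}
Part (i) follows from \eqref{defS}, \eqref{prodZ} and Lemma~\ref{lem:S0}.

(ii) First let $\al=0$. The sum $\sum_s|\eta_s|/|z-s|\le C(\sum_s|z-s|^{-2})^{1/2}$ tends to zero as $|\im z|\to\infty$. So there is a constant $y_0\ge1$ such that $|B_\eta(z)|\asymp e^{\pi|\im z|}$ for $|\im z|\ge y_0$. By Euler's product for the sine,
$$
\frac{|B_\eta(x+iy)|}{|B_\eta(x+iy_0)|}=\prod_s\frac{|x+iy-k_s|}{|x+iy_0-k_s|}.
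$$
Hence $B_\eta$ is bounded for $|y|\le y_0$. Let $y=0$. Since the nodes are separated, the product over all of them except the one nearest to $x$ is at least $c$. Since $\dist(x,\{k_s\})\le C$, we get \eqref{sine}. In particular, $|B_\eta'(k_s)|\ge c$.

For a finitely supported complex sequence $a$, put $b_s=a_s/B_\eta'(k_s)$ and
$$
\Psi(z):=B_\eta(z)\sum_s\frac{b_s}{z-k_s}.
$$
Then $\Psi(k_s)=a_s$ and
$$
\sum_s\frac{b_s}{x+iy_0-k_s}=-i\int_0^\infty e^{ixu}e^{-y_0u}\sum_sb_se^{-ik_su}\,du.
$$
By duality from the boundedness of $S_\eta$, the last sum has $L_2$ norm at most $C\|b\|_0$ on every interval of length $2\pi$. Hence $\|\Psi(\cdot+iy_0)\|_{L_2(\mathbb R)}\le C\|a\|_0$. By the Paley-Wiener theorem, $\Psi=\widetilde g$ with a complex $g$ such that $\|g\|_0\le C\|a\|_0$. Thus the complexification of $S_\eta$ has a right inverse of norm at most $C$.

The difference $S_\eta-S_0$ is a bounded operator followed by multiplication by $\eta_s\to0$, so it is compact. Therefore $S_\eta$ has index zero and is invertible. By uniqueness, the preimage of a sequence with $z_{-s}=\overline{z_s}$ is real. This proves (ii) for $\al=0$.

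Now let $\al>0$, and put $\eta':=\eta-\Pi_A\eta$. By \eqref{cut} and \eqref{intineq}, $\|\eta'\|_{m-1,AT}\to0$ uniformly as $A\to\infty$. So we can fix $A$ such that $S_{\eta'}$ is a small perturbation of $S_0$, both in the norms $\|\cdot\|_0$ and in the norms $\|\cdot\|_{\al,AT}$. Then $S_{\eta'}$ has a uniformly bounded inverse in both norms. For $z\in Z^\al$, the function $g=S_\eta^{-1}z\in L_2$ satisfies
$$
S_{\eta'}g=z-\Pi_A(S_\eta-S_0)g.
$$
By \eqref{cut} and the case $\al=0$, we obtain $\|g\|_{\al,T}\le C\|z\|_{\al,T}$.
\end{proof}

\section{The Dirac system} \label{sec:dirac}

For a real $\tau\in L_2$, consider the Cauchy problem
\begin{equation} \label{dirac}
u'=\tau u-kw,\qquad w'=-\tau w+ku,\qquad u(0)=1,\quad w(0)=0.
\end{equation}
The function $Y=u+iw$ satisfies $Y'(x,k)=ikY(x,k)+\tau(x)Y(x,-k)$. Put $E(k):=Y(\pi,k)$. The $x$-derivative of $|Y(x,k)|^2-|Y(x,-k)|^2$ equals $-2\im k\,(|Y(x,k)|^2+|Y(x,-k)|^2)$, so
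\begin{equation} \label{HB}
|E(k)|>|E(-k)|,\qquad \im k<0.
\end{equation}
For real $k$, write $Y=|Y|e^{i\theta}$ with $\theta(0,k)=0$. Then
\begin{equation} \label{pruf}
\theta'=k-\tau\sin2\theta,\qquad (\ln|Y|)'=\tau\cos2\theta,\qquad \partial_k\theta(\pi,k)=|E(k)|^{-2}\int_0^\pi|Y|^2dx.
\end{equation}
Fix $\nu\in\{0,\frac12\}$. For $s\in\mathbb S=\mathbb Z+\nu$, define $k_s$, $\eta_s$ and $\Gamma_s$ by
$$
\theta(\pi,k_s)=\pi s,\qquad \eta_s:=k_s-s,\qquad \Gamma_s:=\int_0^\pi|Y(x,k_s)|^2dx.
$$
The sequence $\eta$ is odd and $\Gamma$ is even.

We use the transformation operator in the form familiar from Krein systems \cite{Den06}. Let $(J_xh)(\xi):=h(x-\xi)$ for $\xi<x$ and $(J_xh)(\xi):=0$ for $\xi>x$. These operators are contractions of $L_2$, strongly continuous in $x$. Hence the equation
$$
\partial_xG(x,\cdot)=\tau(x)J_xG(x,\cdot),\qquad G(0,\cdot)=a\in L_2,
$$
defines an invertible operator $\mathcal A_\tau a:=G(\pi,\cdot)$ with $\|\mathcal A_\tau^{\pm1}\|\le\exp\|\tau\|_{L_1}$. Explicitly, $G(x,\xi)=a(\xi)$ for $\xi>x$, and
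\begin{equation} \label{eqG}
G(x,\xi)=a(\xi)+\int_\xi^x\tau(y)G(y,y-\xi)\,dy,\qquad \xi<x.
\end{equation}
For $a=\tau$, differentiation shows that $Y(x,k)=e^{ikx}+\int_0^xG(x,\xi)e^{ik(x-2\xi)}d\xi$. Therefore
\begin{equation} \label{Eg}
E(k)=e^{i\pi k}+\widetilde g(k),\qquad g:=\mathcal A_\tau\tau.
\end{equation}

\begin{lem} \label{lem:A}
(i) If $\tau$ is controlled in $W_2^{m-1}$, then $\mathcal A_\tau$ and $\mathcal A_\tau^{-1}$ are controlled as operators in $W_2^\al$.

(ii) On every ball of $L_2$, one has $\|\tau_1-\tau_2\|_0\le C\|g_1-g_2\|_0$, where $g_i=\mathcal A_{\tau_i}\tau_i$.
\end{lem}

\begin{proof}
(i) We first show that, for $a\in W_2^1$, the function $h=\mathcal A_\tau a$ satisfies
\begin{equation} \label{comm}
h'=\mathcal A_{-\tau}(a'-\tau b),\qquad h(0)=b(\pi),\qquad h(\pi)=a(\pi),\qquad b(x):=a(0)+\int_0^x\tau a.
\end{equation}
Let $G_1$ be the kernel corresponding to $-\tau$ and $a_1:=a'-\tau b$. For $\xi\le x$, put
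$$
G_2(x,\xi):=b(x)+\int_0^\xi G_1(x,y)\,dy,\qquad d(x):=G_2(x,x).
$$
Then $d'=\tau a+a_1-\tau(d-b)=a'-\tau(d-a)$ and $d(0)=a(0)$, so $d=a$. Next,
$$
\partial_xG_2(x,\xi)=\tau a-\tau\bigl(d-G_2(x,x-\xi)\bigr)=\tau(x)G_2(x,x-\xi).
$$
Thus $G_2$ solves \eqref{eqG}, which proves \eqref{comm}.

By interpolation, it suffices to treat the spaces $W_2^j$, $j=0,\dots,m$. The case $j=0$ follows from Gronwall's inequality. Let $j\ge1$, and assume the claim for $j-1$. For $x_0\in\{0,\pi\}$,
\begin{equation} \label{tri}
\Bigl\|\tau_1\int_{x_0}^x\tau_2a\Bigr\|_{j-1,T}\le CT\|\tau_1\|_{j-1,T}\|\tau_2\|_{j-1,T}\|a\|_{j-1,T}.
\end{equation}
This follows from the Cauchy-Schwarz inequality if $j=1$, and from \eqref{prodW} if $j\ge2$. Also, $|a(0)|\le CT\|a\|_{j,T}$. Hence \eqref{comm} and \eqref{der} show that $\mathcal A_\tau$ is controlled in $W_2^j$.

Given $h\in W_2^j$, put $a_1=\mathcal A_{-\tau}^{-1}h'\in W_2^{j-1}$ and solve successively the scalar problems
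\begin{align*}
(a-b)'&=a_1-\tau(a-b),&(a-b)(0)&=0,\\
(a+b)'&=a_1+\tau(a+b),&(a+b)(\pi)&=(a-b)(\pi)+2h(0).
\end{align*}
Then $a\in W_2^j$, and $\mathcal A_\tau a=h$ by \eqref{comm}. We have $a'=a_1+\tau\bigl(h(0)-\int_x^\pi\tau a\bigr)$, and $\|a\|_{j-1,T}\le C\|h\|_{j-1,T}$ by the induction hypothesis. So \eqref{tri} and \eqref{der} give $\|a\|_{j,T}\le C\|h\|_{j,T}$. Thus $\mathcal A_\tau^{-1}$ is uniformly bounded, hence controlled.

(ii) We use a sideways energy estimate in the spirit of Symes \cite{Sym83}. Let $G_i$ now denote the kernel for $\tau=a=\tau_i$, and put $e(x):=\int_0^x(G_1-G_2)^2(x,\xi)\,d\xi$. Differentiating the identity $\|(G_1-G_2)(x,\cdot)\|_0^2=e(x)+\int_x^\pi(\tau_1-\tau_2)^2$, we get
$$
e'\ge(\tau_1-\tau_2)^2-2|\tau_1|e-C|\tau_1-\tau_2|\sqrt e\ge\tfrac12(\tau_1-\tau_2)^2-(2|\tau_1|+C)e.
$$
Hence $\|g_1-g_2\|_0^2=e(\pi)\ge c\|\tau_1-\tau_2\|_0^2$.
\end{proof}

The a priori bound for $\tau$ comes from a version of the nonlinear Plancherel identity (cf. \cite{SWG96, Den06}). We include its short proof.

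\begin{lem} \label{lem:sum}
For every real $\tau\in L_2$,
\begin{equation} \label{sum}
\pi\|\tau\|_0^2=\int_{\mathbb R}\bigl(|E(k)|^{-2}-1+\ln|E(k)|^2\bigr)dk.
\end{equation}
\end{lem}

\begin{proof}
On balls of $L_2$, we have $|E|\asymp1$ by \eqref{pruf}, and $|E|-1\in L_2(\mathbb R)$ depends continuously on $\tau$ by \eqref{Eg}. The integrand has a double zero at $|E|=1$. So both sides are continuous in $\tau$, and we may take $\tau\in C_0^\infty(0,\pi)$.

Then $g$ is smooth, and \eqref{comm} gives $g(0)=\|\tau\|_0^2$ and $g(\pi)=0$. Integration by parts yields
$$
e^{-i\pi k}E(k)=1+\frac{\|\tau\|_0^2}{2ik}+O(|k|^{-2}),\qquad \im k\le0.
$$
By \eqref{HB} and \eqref{pruf}, this function has no zeros for $\im k\le0$. Integrating its logarithm over large lower semicircles gives $\int_{\mathbb R}\ln|E|^2dk=\pi\|\tau\|_0^2$.

Let $Y_-$ and $E_-$ correspond to $-\tau$. Then $E_-/E=1+O(|k|^{-2})$ for $\im k\le0$, so $\int_{\mathbb R}(E_-/E-1)\,dk=0$. For real $k$, the derivative $(Y_-\overline Y)'$ is purely imaginary. Hence $\re(E_-\overline E)=1$, that is, $\re(E_-/E)=|E|^{-2}$. Adding the two integrals proves \eqref{sum}.
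\end{proof}

\begin{thm} \label{thm:dirac}
A family of real functions $\tau\in L_2$ is controlled in $W_2^\al$ if and only if
\begin{equation} \label{regD}
(\eta,\Gamma-\pi)\ \text{is controlled in}\ \lo^\al\times\lev^\al,\qquad k_{s+1}-k_s\ge c,\qquad \Gamma_s\ge c.
\end{equation}
\end{thm}

\begin{proof}
Put $U_s:=|E(k_s)|$ and $D_s:=U_s\,\partial_k\theta(\pi,k_s)$. We have $E(k_s)=U_se^{i\pi s}$ and $\partial_k\theta(\pi,k)=\im(E'/E)$. So \eqref{Eg} and \eqref{pruf} give
\begin{equation} \label{key}
S_\eta g=U-e^{i\pi\eta},\qquad D=\pi\cos\pi\eta+\re S_\eta(\om g),\qquad \Gamma=UD.
\end{equation}

\emph{Necessity.} By \eqref{pruf}, $|Y|\asymp1$, $\partial_k\theta(\pi,k)\asymp1$ and $|\eta_s|\le C$. This gives both inequalities in \eqref{regD}. By Lemma~\ref{lem:A}, $g$ is controlled in $W_2^\al$. It suffices to show that $\eta$ is controlled in $\lo^\al$. Indeed, \eqref{key} and Section~\ref{sec:aux} then show that $U-1$, $D-\pi$ and $\Gamma-\pi$ are controlled in $\lev^\al$.

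Let $\al=0$. By Gronwall's inequality, $|\theta_1-\theta_2|\le C\|\tau_1-\tau_2\|_0$ uniformly in $x$ and real $k$. If the right-hand side is at most $\pi/2$, then
$$
|k_{s,1}-k_{s,2}|\le C|(\theta_1-\theta_2)(\pi,k_{s,2})|\le C|(E_1-E_2)(k_{s,2})|=C\bigl|\bigl(S_{\eta_2}(g_1-g_2)\bigr)_s\bigr|.
$$
Hence $\|\eta_1-\eta_2\|_0\le C\|\tau_1-\tau_2\|_0$. Subdividing a segment extends this estimate to any two points of a ball. Since $\eta=0$ for $\tau=0$, the sequence $\eta$ is controlled in $l_2$.

Let $\al>0$. By induction, $\eta$ is controlled in $\lo^{m-1}$. By Lemma~\ref{lem:samp}(i), $\sin\pi\eta=-\im S_\eta g$ is controlled in $\lo^\al$. For $|k-s|\le1$, Taylor's formula gives $|\widetilde g(k)|\le\sum_j|(S_0(\om^jg))_s|/j!$. So, by \eqref{cut}, there is a constant $A$ such that $|\widetilde g(k)|\le\frac12$ for $k\ge AT$. On this half-line, the continuous function $\theta(\pi,k)-\pi k$ stays within $\pi/6$ of a fixed multiple of $2\pi$. This multiple is zero, because the values $-\pi\eta_s$ at $k=k_s$ tend to zero. After enlarging $A$, we get $|\eta_s|\le\frac16$ for $|s|>AT$. Therefore
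$$
\eta=\Pi_A\eta+\pi^{-1}\arcsin\bigl((I-\Pi_A)\sin\pi\eta\bigr).
$$
Both terms are controlled in $\lo^\al$ by \eqref{cut} and Lemma~\ref{lem:comp}.

\emph{Sufficiency.} Consider the entire function
$$
B(k):=\frac{1}{2i}\bigl(e^{-i\pi\nu}E(k)-e^{i\pi\nu}E(-k)\bigr).
$$
For real $k$ it equals $|E(k)|\sin(\theta(\pi,k)-\pi\nu)$, and by \eqref{HB} it has no nonreal zeros. So its zeros are the points $k_s$, and $|B'(k_s)|=D_s>0$. The functions $B$ and $B_\eta$ are of exponential type and have the same zeros and the same parity. Their ratio tends to $1$ along the imaginary axis. By Hadamard's theorem, $B=B_\eta$. Hence $D_s\ge c$ by \eqref{sine}.

Let $g^*(\xi):=g(\pi-\xi)$. Then $S_\eta g^*=(-1)^{2\nu}\overline{S_\eta g}$ and $(\om g)^*=-\om g^*$. For $g_0:=\frac12(g-(-1)^{2\nu}g^*)$, the relations \eqref{key} yield
$$
g_0=S_\eta^{-1}(-i\sin\pi\eta),\quad D=\pi\cos\pi\eta+S_\eta(\om g_0),\quad U=\Gamma/D,\quad g=S_\eta^{-1}(U-e^{i\pi\eta}).
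$$
Apply Lemmas~\ref{lem:prod}--\ref{lem:samp} to these formulas in turn. We find that $g$ is controlled in $W_2^\al$, and that $U_s\ge c$.

On the real line, $|E'|\le C$ by \eqref{Eg}. So $|E|\ge c$ in neighborhoods of a fixed radius of the points $k_s$. Outside them, $|E|\ge|B|\ge c$ by \eqref{sine}. Thus the integrand in \eqref{sum} is at most $C|\widetilde g(k)|^2$, and $\|\tau\|_0\le C$. By Lemma~\ref{lem:A}(ii), $\tau$ is controlled in $L_2$. Finally, the relation $\tau=\mathcal A_\tau^{-1}g$ and Lemma~\ref{lem:A}(i) show successively that $\tau$ is controlled in $W_2^1,\dots,W_2^{m-1}$ and in $W_2^\al$.
\end{proof}

\section{Transforms} \label{sec:trans}

Call a family of problems $P\in\mathcal P^0$ \emph{regular} if $\sigma$ is controlled in $W_2^\al$, the vectors $\cc(f)$ and $\cc(F)$ are controlled, and $P$ stays in a fixed set $\mathcal P^0_{Q,\de}$.

Equation \eqref{eqv} is a linear system for $(y,y^{[1]})$ with the coefficients $\pm\sigma$, $1$ and $-\sigma^2-\la$, all of which lie in $L_1$. By Gronwall's inequality, for a regular family and a controlled $\la$, the vectors $(\vv,\vv^{[1]})$ and $(\psi,\psi^{[1]})$ are controlled in $C[0,\pi]$. Their lengths are $\asymp1$, because the polynomials $f_\up,f_\dn$, as well as $F_\up,F_\dn$, have no common zeros and range over a compact set.

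\begin{lem} \label{lem:apr}
For $P\in\mathcal P^0_{Q,\de}$, one has $\la_1\ge-C$. On every fixed bounded interval, the eigenvalues are separated by a constant $c$, and $|\chi(\la)|\ge c\min\{1,\dist(\la,\{\la_n\})\}$.
\end{lem}

\begin{proof}
We use the inequality $\max y^2\le C\|y\|_0\|y\|_1$. Suppose that $\la_1\le-Q-1$, and let $y$ be the first eigenfunction. Integration by parts gives
$$
\la_1\|y\|_0^2=\|y'\|_0^2-2\int_0^\pi\sigma yy'\,dx-f(\la_1)y^2(0)-F(\la_1)y^2(\pi),
$$
where the term of a Dirichlet endpoint is absent. Here $f(\la_1)\le f(-Q-1)\le C$, and similarly for $F$. So the right-hand side is at least $\frac12\|y'\|_0^2-C\max y^2\ge-C\|y\|_0^2$.

Now let $\la$ be bounded. Then $\|\vv\|_1\le C$, and we claim that $\|\vv\|_0\ge c$. Otherwise $\max|\vv|$ is small, so $\vv^{[1]}$ has a constant sign and $|\vv^{[1]}|\ge c$. This contradicts the equality $\int_0^\pi\vv^{[1]}=\vv(\pi)-\vv(0)-\int_0^\pi\sigma\vv$. By the Lagrange identity,
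$$
\bigl(\vv^{[1]}\partial_\la\vv-\vv\,\partial_\la\vv^{[1]}\bigr)(\pi,\la)=\|\vv\|_0^2+f_\up'f_\dn-f_\up f_\dn'\ge c.
$$
Also, the argument of $F_\dn+iF_\up$ is nondecreasing. Hence the product $(\vv^{[1]}+i\vv)(\pi,\la)\,(F_\dn+iF_\up)(\la)$ has modulus $\asymp1$, and the derivative of its argument is $\asymp1$. Its real part is $-\chi(\la)$, which proves the remaining assertions.
\end{proof}

It is convenient to write the transforms of \cite{Gul19} in terms of the Miura factorization (cf. \cite{KPST05}). Let $v$ be a solution of \eqref{eqv} for $\la=\La$ that is positive on $[0,\pi]$. Put
$$
r:=v^{[1]}/v,\qquad \tau:=v'/v=\sigma+r,\qquad f_0:=f+r(0),\qquad F_0:=F-r(\pi).
$$
Then $r$ satisfies the Riccati equation
\begin{equation} \label{ric}
r'=-\tau^2-\La.
\end{equation}
We call $(\La,\tau,f_0,F_0)$ the \emph{factorization} of $P$ generated by $v$. Every element of $\mathbb R\times L_2\times\mathcal R_M\times\mathcal R_N$ is a factorization of exactly one $P\in\mathcal P^0$, since $r$ is determined by \eqref{ric} and the condition $\int_0^\pi(\tau-r)=0$. In terms of $y^\#:=y'-\tau y=y^{[1]}-ry$, equation \eqref{eqv} and the initial conditions become
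\begin{equation} \label{fact}
(y^\#)'+\tau y^\#=(\La-\la)y,\qquad (\vv,\vv^\#)(0)=(f_{0\dn},-f_{0\up}),\qquad (\psi,\psi^\#)(\pi)=(F_{0\dn},F_{0\up}),
\end{equation}
and $\chi=\vv\psi^\#-\vv^\#\psi$.

A factorization has the \emph{type} $(i,j)$, where $i,j\in\{0,-\}$, if $(\La,f_0)\in\mathcal E_M^i$ and $(\La,F_0)\in\mathcal E_N^j$. A family of factorizations of one type is called \emph{regular} if these pairs stay in fixed compact subsets of $\mathcal E_M^i$ and $\mathcal E_N^j$, the quantities $\La$, $\cc(f_0)$, $\cc(F_0)$ are controlled, and $\tau$ is controlled in $W_2^\al$. By \eqref{ric} and \eqref{prodW}, a regular family of factorizations defines a regular family of problems. The next lemma is the converse.

\begin{lem} \label{lem:fact}
Let $P$ be a regular family.

(i) If $M,N\ge0$, then $\La=\la_1$ and $v=\vv(\cdot,\la_1)$ generate a regular factorization of type $(0,0)$. Moreover,
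\begin{equation} \label{first}
\la_1\ \text{and}\ \ga_1\ \text{are controlled},\qquad \ga_1\ge c,\qquad \la_2-\la_1\ge c.
\end{equation}

(ii) Let $\La\le\la_1-c$ be controlled. Then $v=a\vv(\cdot,\La)+b\psi(\cdot,\La)$ generates a regular factorization in each of the following cases:
\begin{itemize}
\item $a=1$, $b=0$, $M\ge0$; the type is $(0,-)$;
\item $a=0$, $b=1$, $N\ge0$; the type is $(-,0)$;
\item $a\ge c$ is controlled, $b=1$; the type is $(-,-)$.
\end{itemize}
\end{lem}

\begin{proof}
In all cases, $v>0$ on $[0,\pi]$ by Proposition~\ref{prop:Gul}. By \eqref{ric}, the function $r(x)+\La x$ is nonincreasing. So, for bounded $\La$, the one-sided bounds $r(0)\le C$ and $r(\pi)\ge-C$ imply $|r|\le C$ on $[0,\pi]$.

\emph{Step 1: bounds in case (i).} Here $r(0)=-f(\La)$ and $r(\pi)=F(\La)$. Integrating \eqref{ric}, we get
$$
f(\La)+F(\La)+\pi\La+\|\tau\|_0^2=0.
$$
Each term is bounded below, by Lemma~\ref{lem:apr} and the monotonicity of $f$ and $F$. Hence all the terms are bounded. It follows that $|r|\le C$ and $v(x)/v(0)=\exp\int_0^x\tau\asymp1$. If $f$ has poles, then $f(\La)\ge\de/(h_1-\La)-C$. So $\mathring\pi(f)-\La\ge c$, and likewise $\mathring\pi(F)-\La\ge c$.

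Take two problems of the family with $\La_1\ge\La_2$, and put $V:=v_1v_2/(v_1(0)v_2(0))$. By \eqref{ric},
$$
\bigl(V(r_1-r_2)\bigr)'=-V\bigl((\tau_1+\tau_2)(\sigma_1-\sigma_2)+\La_1-\La_2\bigr).
$$
Integration gives
$$
(\La_1-\La_2)\int_0^\pi V\,dx+\bigl(f_1(\La_1)-f_2(\La_2)\bigr)+V(\pi)\bigl(F_1(\La_1)-F_2(\La_2)\bigr)\le C\|\sigma_1-\sigma_2\|_0.
$$
Here $f_1(\La_1)-f_2(\La_2)\ge f_1(\La_2)-f_2(\La_2)\ge-C|\cc(f_1)-\cc(f_2)|$, and similarly for $F$. Thus $\La_1-\La_2\le C\dd_0(P_1,P_2)$, so $\la_1$ is controlled. The rest of \eqref{first} follows from \eqref{defga} and Lemma~\ref{lem:apr}.

\emph{Step 2: bounds in case (ii).} By Lemma~\ref{lem:apr}, $\chi(\La)\le-c$. The Wronskians of $v$ with $\vv$ and $\psi$ give
\begin{equation} \label{wr}
v(0)f_{0\up}(\La)=b\chi(\La),\qquad v(\pi)F_{0\up}(\La)=a\chi(\La).
\end{equation}
At least one of these Wronskians is bounded away from zero, so the vector $(v,v^{[1]})$ has length $\asymp1$. If $f\ne\infty$, then \eqref{wr} implies $r(0)\le-f(\La)\le C$. If $f=\infty$, then $b=1$ and $v(0)=-\chi(\La)\ge c$, so again $r(0)\le C$. In the same way, $r(\pi)\ge-C$. Hence $|r|\le C$. By \eqref{wr}, $f_{0\up}(\La)=0$ if $b=0$, and $f_{0\up}(\La)\le-c$ if $b=1$. The same alternative holds for $F_0$, with $a$ in place of $b$.

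\emph{Step 3: regularity.} In both cases, we have shown that $(\La,f_0)$ and $(\La,F_0)$ stay in compact sets of the stated type. The vector $(v,v^{[1]})$ is controlled in $C[0,\pi]$ and has length $\asymp1$. Since $|r|\le C$, we get $v\ge c$, so $r$ is controlled in $C[0,\pi]$. It remains to show that $r$ is controlled in $W_2^\al$. For $\al\le1$, this follows from
$$
r(x)=r(0)-\int_0^x\sigma^2-\int_0^x(2\sigma r+r^2+\La).
$$
Indeed, \eqref{prodW} applies to the first integral, and the second integrand is controlled in $L_2$. For $\al>1$, we may assume by induction that $\tau$ is controlled in $W_2^{m-1}$. By \eqref{ric} and \eqref{prodW}, $T^{-1}r'$ is controlled in $W_2^{m-1}$. Hence $r$ is controlled in $W_2^m$ by \eqref{der}.
\end{proof}

Define the transform of a factorization of any of the four types by
\begin{equation} \label{darb}
(\La,\tau,f_0,F_0)\mapsto\Bigl(\La,\ -\tau,\ \frac{\La-\la}{f_0},\ \frac{\La-\la}{F_0}\Bigr).
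\end{equation}
Let $\widehat P$ be the problem defined by the right-hand side; its factorization is generated by $\widehat v=1/v$. By Proposition~\ref{prop:Theta}, the map \eqref{darb} is an involution that interchanges the symbols $0$ and $-$ in the type and preserves regularity. The next lemma is essentially contained in \cite{Gul19}. We prove it in the form that we need.

\begin{lem} \label{lem:darb}
(i) For the type $(0,-)$, the problem $\widehat P$ has the indices $(M-1,N+1)$ and the spectral data $\{\la_n,\ga_n/(\la_n-\La)\}_{n\ge1}$.

(ii) For the type $(0,0)$ with $\La=\la_1$, the problem $\widehat P$ has the indices $(M-1,N-1)$ and the spectral data $\{\la_n,\ga_n/(\la_n-\La)\}_{n\ge2}$. Moreover, $\widehat v$ is proportional to $a\widehat\vv(\cdot,\La)+\widehat\psi(\cdot,\La)$, where $a=-\widehat\chi(\La)/\ga_1$.
\end{lem}

\begin{proof}
For the problem $\widehat P$, the symbol $y^\#$ means $y'+\tau y$. By \eqref{fact} and Proposition~\ref{prop:Theta}, in both cases
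$$
\widehat\vv=\vv^\#/(\La-\la),\qquad \widehat\vv^\#=\vv.
$$
In case (i), $\widehat\psi=-\psi^\#$ and $\widehat\psi^\#=(\la-\La)\psi$. So $\widehat\chi=\chi$, and $\widehat\psi=\varkappa_n(\la_n-\La)\widehat\vv$ at $\la=\la_n$.

In case (ii), $\widehat\psi=\psi^\#/(\la-\La)$ and $\widehat\psi^\#=-\psi$. So $\widehat\chi=\chi/(\La-\la)$, and $\widehat\psi=-\varkappa_n\widehat\vv$ at $\la=\la_n$, $n\ge2$.

The formulas for the data now follow from Proposition~\ref{prop:Gul}(i). Finally, in case (ii) at $\la=\La$, we have $(\varkappa_1\widehat\vv+\widehat\psi)^\#=\varkappa_1\vv-\psi=0$. Hence $\varkappa_1\widehat\vv+\widehat\psi$ is proportional to $\widehat v$, and $\widehat\chi(\La)=-\chi'(\La)=-\varkappa_1\ga_1$.
\end{proof}

\section{Proofs of the main results} \label{sec:proofs}

Call a family of spectral data \emph{regular} if $(\kappa,\be)$ is controlled in $\lo^\al\times\lev^\al$, $\la_{n+1}-\la_n\ge cn$ and $1+\be_n\ge c$. Consider the following assertion.

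\medskip

$\mathbf A(M,N)$: \emph{a family of problems with the indices $(M,N)$ is regular if and only if the family of their spectral data is regular.}

\medskip

Under either of the two regularity assumptions, $\la_1\ge-C$. So we can always choose a constant $\La\le\la_1-1$ common to the whole family.

\begin{lem} \label{lem:all}
The assertion $\mathbf A(M,N)$ holds for all $M,N\ge-1$.
\end{lem}

\begin{proof}
\emph{Step 1: the pairs $(0,0)$ and $(0,-1)$.} In the first case, take $\La=\la_1$ and $\nu=0$. In the second case, take a constant $\La\le\la_1-1$ and $\nu=\frac12$. The solution $v=\vv(\cdot,\La)$ generates the factorization $(\La,\tau,0,0)$ or $(\La,\tau,0,\infty)$, respectively. By Section~\ref{sec:trans}, the family $P$ is regular if and only if $\La$ is controlled and $\tau$ is controlled in $W_2^\al$. By Theorem~\ref{thm:dirac}, the condition on $\tau$ is equivalent to \eqref{regD}.

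Comparing \eqref{fact} with \eqref{dirac}, we get $\vv=u$ and $\vv^\#=-kw$ for $\la=\La+k^2$. So $\chi$ equals $kw(\pi,k)$ or $-u(\pi,k)$, respectively. Since $(uw)'=k(u^2-w^2)$, we obtain
$$
\la_n=\La+k_{s_n}^2,\qquad \ga_n=\tfrac12\Gamma_{s_n}\ \text{ if }s_n>0,\qquad \ga_1=\Gamma_0\ \text{ if }s_1=0.
$$
For $s=s_n\ge1$, put $x_n:=(\la_n-\La)/s^2-1=2\kappa_n/s-\La/s^2$. Then
$$
\kappa_n=\eta_s+\frac{\La+\eta_s^2}{2s},\qquad \eta_s=\frac{2\kappa_n-\La/s}{1+\sqrt{1+x_n}}.
$$
For regular data, $x$ is controlled in $\lev^\al$, and summing the gaps gives $1+x_n\ge c$. By Lemmas~\ref{lem:prod} and~\ref{lem:comp}, these formulas carry the property of being controlled from $\eta$ to $\kappa$ and back. The remaining entry $n=1$ is given by $k_0=0$ or by $k_{1/2}=\sqrt{\la_1-\La}\ge1$. The two gap conditions are equivalent because
$$
\la_{n+1}-\la_n=(k_{s+1}-k_s)(k_{s+1}+k_s),\qquad s=s_n,
$$
and $k_{s+1}+k_s\asymp n$ under either assumption. This proves $\mathbf A(0,0)$ and $\mathbf A(0,-1)$.

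\emph{Step 2: $\mathbf A(M,N)$ is equivalent to $\mathbf A(M-1,N+1)$ for $M\ge0$.} Take a constant $\La\le\la_1-1$. Given $P$, define $\widehat P$ by \eqref{darb} with $v=\vv(\cdot,\La)$. Given $\widehat P$, define $P$ by \eqref{darb} with $\widehat v=\widehat\psi(\cdot,\La)$. In both situations, the two factorizations have the types $(0,-)$ and $(-,0)$. By \eqref{fact}, they are generated by $\vv(\cdot,\La)$ and $\widehat\psi(\cdot,\La)$. So Lemma~\ref{lem:fact}(ii) shows that $P$ is regular if and only if $\widehat P$ is.

By Lemma~\ref{lem:darb}(i), $\widehat\kappa=\kappa$ and
\begin{equation} \label{beta}
1+\be_n=(1+\widehat\be_n)(1+x_n),\qquad x_n:=\frac{\la_n-\La}{t_n^2}-1=\frac{2\kappa_n}{t_n}+\frac{s_n^2-t_n^2-\La}{t_n^2}.
\end{equation}
If either family of data is regular, then $x$ is controlled in $\lev^\al$ and $1+x_n\ge c$. By Lemmas~\ref{lem:prod} and~\ref{lem:comp}, the other family is regular too.

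\emph{Step 3: $\mathbf A(M,N)$ is equivalent to $\mathbf A(M-1,N-1)$ for $M,N\ge0$.} Define $\widehat P$ by \eqref{darb} with $\La=\la_1$ and $v=\vv(\cdot,\la_1)$. We claim that
\begin{align}
P\ \text{is regular}\quad&\Longleftrightarrow\quad\widehat P\ \text{is regular and \eqref{first} holds}, \label{eq1}\\
\mathscr S(P)\ \text{is regular}\quad&\Longleftrightarrow\quad\mathscr S(\widehat P)\ \text{is regular and \eqref{first} holds}. \label{eq2}
\end{align}
The direct implication in \eqref{eq1} follows from Lemma~\ref{lem:fact}(i). For the converse, note that the first eigenvalue of $\widehat P$ is $\la_2\ge\La+c$. By Lemma~\ref{lem:apr}, the number $a=-\widehat\chi(\La)/\ga_1$ is controlled and $a\ge c$. By Lemmas~\ref{lem:darb}(ii) and~\ref{lem:fact}(ii), the factorization of $\widehat P$ is regular. Hence so are its transform and the family $P$. The equivalence \eqref{eq2} follows from Lemma~\ref{lem:darb}(ii) and from \eqref{beta} for $n\ge2$, with $\widehat\be_{n-1}$ in place of $\widehat\be_n$.

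Thus $\mathbf A(M-1,N-1)$ implies $\mathbf A(M,N)$. Conversely, let a family $\widehat P$ with the indices $(M-1,N-1)$ be regular or have regular data. Take a constant $\La\le\widehat\la_1-1$. By Proposition~\ref{prop:Gul}(iii), there is a problem $P$ with the indices $(M,N)$ and the data
$$
\{\La,1\}\cup\{\widehat\la_n,\widehat\ga_n(\widehat\la_n-\La)\}_{n\ge1}.
$$
By uniqueness, its transform is $\widehat P$. Condition \eqref{first} holds by construction. So \eqref{eq1} and \eqref{eq2} show that $\mathbf A(M,N)$ implies $\mathbf A(M-1,N-1)$.

Steps 2 and 3 connect any two pairs with the same parity of $M+N$, and Step 1 covers both parities.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:dir} and~\ref{thm:inv}]
For $\al=0$, take $T=1$ and apply Lemma~\ref{lem:all} to the families indexed by the sets $\mathcal P^0_{Q,\de}$ and $\mathcal B^0_{R,\eps}$ themselves. The second set consists of spectral data by Proposition~\ref{prop:Gul}(iii).

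For $\al>0$, take $T=K^{1/\al}$. Equip the set $\{P\in\mathcal P^0_{Q,\de}\colon\|\sigma\|_\al\le K\}$ with the metric $\dd_0+K^{-1}\dd_\al$. It is a regular family with constants independent of $K$. By Lemma~\ref{lem:all},
$$
K^{-1}\|\fS\|_\al\le C,\qquad K^{-1}\varrho_\al\le C(\dd_0+K^{-1}\dd_\al).
$$
This proves Theorem~\ref{thm:dir}. The same argument for the set $\{\fS\in\mathcal B^0_{R,\eps}\colon\|\fS\|_\al\le K\}$ with the metric $\varrho_0+K^{-1}\varrho_\al$ proves Theorem~\ref{thm:inv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nsc}]
Every $P\in\mathcal P^\al$ lies in some $\mathcal P^\al_{Q,\de}$. Every sequence satisfying the conditions of the theorem lies in some $\mathcal B^\al_{R,\eps}$, because $\kappa_n\to0$ and $\be_n\to0$. So the claim follows from Corollary~\ref{cor:uni}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:half}]
Let $p=\al+\frac12$ and $0<\zeta<\frac12$. The sequence $d_n=\zeta\ln^{\zeta-1}(n+1)$ belongs to $l_2^{-1/2}$. By \eqref{Hinv}, $b=\mathcal H^{-1}d$ satisfies $b_n\sim(\ln n)^\zeta$. Take $\frac12t_n^{-p}b_n$ as $\kappa_n$ if $p$ is odd and as $\be_n$ if $p$ is even, and let the other sequence be zero. After a change of finitely many terms, Theorem~\ref{thm:nsc} gives a problem in $\mathcal P^\al$ with these data. For different $\zeta$, these sequences are linearly independent modulo $l_2^\al$. For $p=1$, we have $\la_n-s_n^2=b_n$ for large $n$.
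\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fin}]
Since $\dd_{\al_1}(P_1,P_2)\le C$, we may assume that $p$ is large. Let $a$ be either $\{\kappa_{n,1}-\kappa_{n,2}\}$ or $\{\be_{n,1}-\be_{n,2}\}$, and let $m=\lceil\al_2\rceil$. By Corollary~\ref{cor:uni}, $\|a\|_{\al_2}\le C$. By Lemma~\ref{lem:int}, $a=a'+a''$ with
$$
\|a'\|_{m-1}\le Cp^{m-1-\al_2},\qquad \|a''\|_m\le Cp^{m-\al_2};
$$
for integer $\al_2$, take $a'=0$. Hence
$$
a_n=b_n+\rho_n,\qquad b_n=\sum_{j=1}^mc_j(p/t_n)^j,\qquad \sum_{n>p/2}\rho_n^2\le Cp^{-2\al_2}.
$$
As $p\to\infty$, the quadratic forms $p^{-1}\sum_{n>p}b_n^2$ and $p^{-1}\sum_{p/2<n\le p}b_n^2$ in $(c_1,\dots,c_m)$ converge to the integrals of $(\sum_jc_jx^{-j})^2$ over $(1,\infty)$ and $(\frac12,1)$. Both limits are positive definite. So $\sum_{n>p}b_n^2\le C\sum_{p/2<n\le p}b_n^2$, and therefore $\|a\|_0\le C(\Delta+p^{-\al_2})$.

By Corollary~\ref{cor:uni} for $\al=0$, we get $\dd_0(P_1,P_2)\le C(\Delta+p^{-\al_2})$. It remains to apply the interpolation inequality
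$$
\|\sigma_1-\sigma_2\|_{\al_1}\le C\bigl(p^{\al_1}\|\sigma_1-\sigma_2\|_0+p^{\al_1-\al_2}\|\sigma_1-\sigma_2\|_{\al_2}\bigr)
$$
together with the bound $\|\sigma_i\|_{\al_2}\le Q$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBW02}
Binding, P.A.; Browne, P.J.; Watson, B.A. Sturm-Liouville problems with boundary conditions rationally dependent on the eigenparameter. I, Proc. Edinb. Math. Soc. 45 (2002), 631--645.

\bibitem{Gul19}
Guliyev, N.J. Schr\"odinger operators with distributional potentials and boundary conditions dependent on the eigenvalue parameter, J. Math. Phys. 60 (2019), 063501; arXiv:1806.10459.

\bibitem{SS10}
Savchuk, A.M.; Shkalikov, A.A. Inverse problems for Sturm-Liouville operators with potentials in Sobolev spaces: uniform stability, Funct. Anal. Appl. 44 (2010), 270--285; arXiv:1010.5916.

\bibitem{Hryn11}
Hryniv, R.O. Analyticity and uniform stability in the inverse singular Sturm-Liouville spectral problem, Inverse Problems 27 (2011), 065011; arXiv:1101.5426.

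\bibitem{Bond25}
Bondarenko, N.P. Uniform stability for the inverse Sturm-Liouville problem with eigenparameter-dependent boundary conditions, J. Math. Phys. 66 (2025), no.~6; arXiv:2502.18289.

\bibitem{BC25}
Bondarenko, N.P.; Chitorkin, E.E. Uniform stability of the inverse Sturm-Liouville problem with polynomials in a boundary condition, arXiv:2504.04203.

\bibitem{CB26}
Chitorkin, E.E.; Bondarenko, N.P. Uniform stability of the inverse Sturm-Liouville problem on a star-shaped graph, arXiv:2601.10652.

\bibitem{Bond26}
Bondarenko, N.P. Uniform stability of higher-order inverse spectral problems, arXiv:2606.16718.

\bibitem{Hryn11-dir}
Hryniv, R.O. Analyticity and uniform stability in the inverse spectral problem for Dirac operators, J. Math. Phys. 52 (2011), 063513; arXiv:1102.2942.

\bibitem{LM72}
Lions, J.-L.; Magenes, E. Non-Homogeneous Boundary Value Problems and Applications, Vol.~I, Springer, Berlin (1972).

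\bibitem{IK01}
Ivanov, S.; Kalton, N. Interpolation of subspaces and applications to exponential bases in Sobolev spaces, arXiv:math/0104130.

\bibitem{HM06}
Hryniv, R.O.; Mykytyuk, Ya.V. Inverse spectral problems for Sturm-Liouville operators with singular potentials. IV. Potentials in the Sobolev space scale, Proc. Edinb. Math. Soc. 49 (2006), 309--329.

\bibitem{Hryn10}
Hryniv, R.O. Uniformly bounded families of Riesz bases of exponentials, sines, and cosines, Math. Notes 87 (2010), 510--520.

\bibitem{Lev96}
Levin, B.Ya. Lectures on Entire Functions, Amer. Math. Soc., Providence, RI (1996).

\bibitem{Den06}
Denisov, S.A. Continuous analogs of polynomials orthogonal on the unit circle and Krein systems, Int. Math. Res. Surv. (2006), Art. ID 54517.

\bibitem{Sym83}
Symes, W.W. Impedance profile inversion via the first transport equation, J. Math. Anal. Appl. 94 (1983), 435--453.

\bibitem{SWG96}
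Sylvester, J.; Winebrenner, D.; Gylys-Colwell, F. Layer stripping for the Helmholtz equation, SIAM J. Appl. Math. 56 (1996), 736--754.

\bibitem{KPST05}
Kappeler, T.; Perry, P.; Shubin, M.; Topalov, P. The Miura map on the line, Int. Math. Res. Not. (2005), no.~50, 3091--3133.

\end{thebibliography}

\end{document}
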